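\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{\bf No number of nested convex surfaces guarantees uniqueness for biharmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a biharmonic function in $\R^n$, $n\ge2$, vanishes on several nested closed hypersurfaces. It is known to vanish identically if two of them are spheres or ellipsoids. We prove that no number of strictly convex analytic hypersurfaces can replace this hypothesis: a nonzero entire biharmonic function can vanish on infinitely many of them, each arbitrarily close to a prescribed sphere centered at the origin. This gives a negative answer to the Hayman--Korenblum uniqueness problem for convex surfaces in every dimension, for every order $m\ge2$ and for any number of surfaces. We also show that, after a uniformly small deformation, every compact hypersurface consists of regular components of the zero set of a biharmonic polynomial.

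\medskip\noindent{\bf Keywords}: Uniqueness sets, polyharmonic functions, nodal sets, Runge approximation, conical points.
\end{abstract}

\section{Introduction}
Let $u$ be a real-valued solution of the polyharmonic equation
\begin{equation}\label{poly}
\Delta^m u=0\quad\text{in }\R^n,\qquad n\ge2,
\end{equation}
and let $D_1\Subset D_2\Subset\dots\Subset D_N$ be bounded domains with smooth boundaries. Instead of $m$ conditions on one boundary, we impose one condition on each boundary:
\begin{equation}\label{zero}
u=0\quad\text{on }\partial D_1\cup\dots\cup\partial D_N .
\end{equation}
The union of the boundaries is a \emph{uniqueness set} if \eqref{poly} and \eqref{zero} imply $u\equiv0$. This paper deals with two questions:
\begin{description}
\item[(i)] Is there a number $N=N(m,n)$ such that any $N$ nested, strictly convex, analytic hypersurfaces form a uniqueness set, at least when they are close to concentric spheres?
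\item[(ii)] Which compact hypersurfaces can lie in the zero set of $u$, with $\nabla u\ne0$ along them?
\end{description}
For $m=1$ the maximum principle answers both: one surface suffices in (i), and nothing occurs in (ii). For $m\ge2$, counting conditions suggests $N=m$. This is correct for
\begin{itemize}
\item $m$ distinct spheres, by a theorem of Hayman and Korenblum \cite{HK};
\item $m$ distinct ellipsoids, by a theorem of Render \cite{Re}, which answered a question of Hayman \cite{Ha}.
\end{itemize}
The problem of replacing the spheres by general convex surfaces goes back to \cite{HK,Ha}. An example of Atakhodzhaev \cite{At} shows that two nested convex curves need not be a uniqueness set for biharmonic functions in the plane; see also Balk and Mazalov \cite{BM} for the planar problem. Thus $N=m$ cannot work in general. We are not aware of earlier examples that exclude every $N$ in every dimension, or that lie arbitrarily close to spheres.

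The proof in \cite{Re} uses Fischer decompositions and depends on the algebraic form of the surfaces. The same decompositions underlie the Khavinson--Shapiro conjecture, whose polynomial form was recently proved in the plane \cite{SZ,LR}. Our arguments are analytic. We follow the scheme of Enciso and Peralta-Salas \cite{EP} for second order equations: construct a local solution with a stable level set, and then apply a Runge theorem. The difficulty is that a biharmonic function given near two nested closed surfaces cannot in general be approximated by global solutions. The main work is therefore to prove two approximation results in which the approximating functions already vanish on a surrounding surface.

\section{Main results}
\begin{definition}
A \emph{body} is a bounded domain $D\subset\R^n$ whose boundary is a connected $C^\infty$ hypersurface, with outer unit normal $\nu$. It is \emph{analytic} if $\partial D$ is real-analytic, and \emph{strictly convex} if all principal curvatures of $\partial D$ are positive. We call $\partial D$ a \emph{regular component} of the zero set of $u$ if $u=0$ and $\nabla u\neq0$ on $\partial D$.
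\end{definition}

Closed hypersurfaces are given the $C^\infty$ topology. A basic neighborhood of $\Gamma$ consists of the graphs $\{y+\phi(y)\nu(y):y\in\Gamma\}$ with $\|\phi\|_{C^k}<\varepsilon$. All neighborhoods of this kind are taken open.

\begin{definition}
Let $G$ be the trivial group if $n=2$, and the group $O(n-1)$ of orthogonal maps fixing the $x_1$-axis pointwise if $n\ge3$. A set or a function is \emph{invariant} if it is invariant under $G$.
\end{definition}

Invariance is thus no restriction in the plane. Our first theorem says that non-uniqueness sets are dense among invariant nests.

\begin{theorem}\label{A}
Let $D_1\Subset D_2\Subset\cdots$ be invariant bodies with union $\R^n$, and let $\mathcal N_j$ be any neighborhood of $\partial D_j$. There are real-analytic hypersurfaces $\Gamma_j\in\mathcal N_j$ and a biharmonic function $u\not\equiv0$ on $\R^n$ such that $u=0$ on every $\Gamma_j$. For a finite nest $D_1\Subset\dots\Subset D_N$, the same holds with $u$ a polynomial.
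\end{theorem}

Small perturbations of spheres are strictly convex, and a biharmonic function solves \eqref{poly} for all $m\ge2$. Hence the answer to question (i) is negative.

\begin{corollary}\label{cor}
Let $n,m\ge2$ and $0<r_1<r_2<\cdots\to\infty$. Some nonzero solution of \eqref{poly} vanishes on infinitely many nested, strictly convex, analytic hypersurfaces $\Gamma_j$, where $\Gamma_j$ lies in any prescribed neighborhood of the sphere $|x|=r_j$.
\end{corollary}

The surfaces in Theorem \ref{A} may be crossed by other sheets of the zero set. Our second theorem excludes crossings, needs no symmetry, and answers question (ii) up to a small deformation. By an \emph{$\varepsilon$-deformation} of $\Sigma$ we mean its image under a diffeomorphism of $\R^n$ that moves each point by less than $\varepsilon$ and is the identity outside the $\varepsilon$-neighborhood of $\Sigma$.

\begin{theorem}\label{B}
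\begin{itemize}
\item[(a)] Let $\Sigma\subset\R^n$ be any compact smooth hypersurface without boundary, not necessarily connected, and let $\varepsilon>0$. Some $\varepsilon$-deformation of $\Sigma$ is a union of regular components of the zero set of a biharmonic polynomial.
\item[(b)] There are strictly convex analytic bodies $D_1\Subset D_2\Subset\cdots$ with union $\R^n$ whose boundaries are all regular components of the zero set of one biharmonic function on $\R^n$.
\end{itemize}
\end{theorem}

Theorem \ref{B} follows from Lemma \ref{pos}, and Theorem \ref{A} from Lemma \ref{step}. Besides interior estimates and unique continuation, we use the following classical facts.

\begin{description}
\item[(R)] Let $K$ be a finite union of pairwise disjoint closures of bodies. Every function biharmonic near $K$ is a uniform limit, on some neighborhood of $K$, of biharmonic polynomials. This is the Runge theorem \cite[Theorem 4.4.5]{Ho}, combined with the Almansi representation $h_0+|x|^2h_1$ of entire biharmonic functions by harmonic ones. Averaging over $G$ gives the invariant version.
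\item[(D)] In a body $D$, let $S(f,g)$ be the solution of $\Delta^2u=0$ with $u=f$ and $\partial_\nu u=g$ on $\partial D$. It depends continuously in $H^2(D)$ on $(f,g)\in H^{3/2}\times H^{1/2}$. For smooth data it is smooth on $\overline D$, satisfies the Schauder estimates, and depends continuously on the data and on $\partial D$ in the $C^\infty$ topology. Moreover,
\[
S(f,g)(x)=\int_{\partial D}\bigl(\mathcal P_0(x,y)f(y)+\mathcal P_1(x,y)g(y)\bigr)\,dS(y)
\]
with kernels smooth on $D\times\partial D$; see \cite{ADN,GGS}. If $D$, $f$ and $g$ are analytic, then $S(f,g)$ is biharmonic near $\overline D$ \cite{MN}.
\end{description}

Both proofs also need a stability property. We say that $u$ \emph{vanishes doubly} on a set if $u$ and $\nabla u$ vanish there.

\begin{lemma}\label{stab}
Let $\Gamma$ be the boundary of an analytic body, and let $u_0$ be biharmonic near a compact neighborhood $Q\subset\R^n$ of $\Gamma$. Suppose that $u_0=0$ on $\Gamma$ and that $0$ is a regular value of $\sigma=\partial_\nu u_0:\Gamma\to\R$. Put $C=\{\sigma=0\}$. For every neighborhood $\mathcal N$ of $\Gamma$ there is $\delta>0$ with the following property.

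If $u$ is biharmonic near $Q$, vanishes doubly on $C$ and satisfies $|u-u_0|\le\delta$ on $Q$, then $u\not\equiv0$ and $u$ vanishes on an analytic hypersurface in $\mathcal N$. If $C=\emptyset$, this hypersurface is a regular component.
\end{lemma}

\begin{proof}
It suffices to consider a sequence of such functions $u_l\to u_0$. They converge with all derivatives near $\Gamma$. Use the analytic coordinates $(y,d)\mapsto y+d\nu(y)$. Near $C$, the function $\sigma$ is an analytic coordinate on $\Gamma$, so double vanishing and Taylor's formula give
\[
u_l(y,d)=\sigma(y)^2a_l(y)+\sigma(y)b_l(y)\,d+c_l(y,d)\,d^2 .
\]
The coefficients are analytic, and $a_l\to0$, $b_l\to1$, $c_l\to c$ with all derivatives, for some $c$. Substituting $d=\sigma t$, we get
\[
u_l(y,\sigma t)=\sigma^2\bigl(a_l+b_lt+c_l(y,\sigma t)\,t^2\bigr).
\]
The limit of the bracket has the simple root $t=0$ for every $y$. By the implicit function theorem, for large $l$ the bracket has an analytic root $t_l(y)$, and $t_l\to0$ in $C^\infty(\Gamma)$. Thus $u_l$ vanishes on the graph $d=\sigma t_l$. On that graph $\partial_du_l=\sigma\,(1+o(1))$, which proves the remaining assertions.
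\end{proof}

\section{Sharp corners produce regular nodal components}
In this section we prove Theorem \ref{B}. We first reduce it to the following statement.

\begin{lemma}\label{pos}
Let $K\subset\R^n$ be compact, let $F$ be a biharmonic polynomial and let $\eta>0$. There are an analytic body $D'\supset K$ and a function $u$, biharmonic near $\overline{D'}$, such that
\[
u=0,\quad \partial_\nu u>0\quad\text{on }\partial D',\qquad |u-F|<\eta\quad\text{on }K.
\]
In addition, either one of the following can be arranged:
\begin{itemize}
\item[(a)] $\partial D'$ is an $\varepsilon$-deformation of $\partial D$, for a given body $D\supset K$ and a given $\varepsilon>0$;
\item[(b)] $D'$ is strictly convex.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{B}]
(a) We use induction on the number of components. Each component of $\Sigma$ bounds a body. Let $D^1,\dots,D^l$ be the maximal ones among these bodies. By induction, an arbitrarily small deformation of $\Sigma\cap D^i$ consists of regular components for a biharmonic polynomial $F^i$; we take $F^i=0$ if this set is empty.

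Apply Lemma \ref{pos}(a) to $D^i$, $F^i$ and a compact neighborhood of these components, with deformations so small that the new bodies have disjoint closures. By (R), one biharmonic polynomial approximates all $l$ resulting functions. If the errors are small enough, Lemma \ref{stab} gives a regular component of its zero set near each deformed component of $\Sigma$. The deformations of different components have disjoint supports, so they combine to an $\varepsilon$-deformation.

(b) Put $P_0=0$. We construct, for $j\ge1$, strictly convex analytic bodies $D_j'$, functions $u_j$, compact neighborhoods $Q_j$ of $\partial D'_j$, numbers $\delta_j>0$ and biharmonic polynomials $P_j$ such that
\begin{equation}\label{ind}
|P_j-u_i|<\delta_i\ \text{ on }Q_i\quad(i\le j),\qquad |P_j-P_{j-1}|<2^{-j}\ \text{ on }K_{j-1}.
\end{equation}
Here $K_{j-1}$ is a closed ball centered at $0$, of radius at least $j$, containing $Q_1,\dots,Q_{j-1}$.

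Lemma \ref{pos}(b) gives $D_j'\supset K_{j-1}$ and $u_j$, with $u_j$ as close to $P_{j-1}$ on $K_{j-1}$ as we wish. By (R), $u_j$ is a uniform limit of biharmonic polynomials on a neighborhood of $\overline{D_j'}$. Choose $Q_j$ in this neighborhood and disjoint from $K_{j-1}$. Take $\delta_j$ from Lemma \ref{stab}, for a neighborhood of $\partial D_j'$ consisting of strictly convex hypersurfaces in $Q_j$. A sufficiently good polynomial approximation $P_j$ of $u_j$ then satisfies \eqref{ind}.

The $P_j$ converge locally uniformly to a biharmonic function $u$ on $\R^n$, and $|u-u_i|\le\delta_i$ on $Q_i$ for all $i$. Lemma \ref{stab} completes the proof.
\end{proof}

\subsection{A uniqueness property of narrow cones}
Write $x=(x_1,x')$. For $n\geq3$, let $h$ be the Minkowski functional of a smooth bounded convex neighborhood of $0$ in $\R^{n-1}$ whose boundary contains an open piece of a hyperplane. For $n=2$, let $h(x')=|x'|$. Set
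\[
\mathcal C=\{x_1>Lh(x')\},\qquad \omega=\mathcal C\cap\mathbb S^{n-1}.
\]
The cone $\mathcal C$ is convex and smooth away from its vertex. Its boundary contains an open piece of a hyperplane through $0$, but is not contained in that hyperplane. We denote by $B_r$ the ball $|x|<r$.

\begin{lemma}\label{cone}
Let $L$ be sufficiently large. Suppose that $v\in L^2(\mathcal C\cap B_3)$ is biharmonic, is smooth up to $\partial\mathcal C\cap B_3\setminus\{0\}$, and satisfies
\[
v=|\nabla v|=0,\qquad \Delta v\ge0\qquad\text{on }\partial\mathcal C\cap B_3\setminus\{0\}.
\]
Then $v\equiv0$.
\end{lemma}

Oscillation of clamped solutions at a sharp corner is well known; see Coffman \cite{Co} and Kozlov, Kondrat'ev and Maz'ya \cite{KKM}. As in \cite{KKM}, the cause is the absence of real homogeneity exponents. Step 4 concerns three vanishing Cauchy data, a situation studied by Hedenmalm \cite{He}. We prove the version needed here in full.

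\begin{proof}
Let $\Delta_S$ be the Laplacian of the sphere. For real $s$, put
\[
t=2-\frac n2-s,\qquad A_t=\Delta_S+t^2+1-\frac{(n-2)^2}{4}.
\]
For a function $U$ on $\omega$, separation of variables gives
\begin{equation}\label{sep}
\Delta^2(r^sU)=r^{s-4}(A_t^2-4t^2)U,\qquad r=|x|.
\end{equation}
Norms without subscript are those of $L^2(\omega)$.

\medskip\noindent{\bf Step 1:} For large $L$,
\begin{equation}\label{coer}
\|A_tU\|\ge3(1+|t|)\|U\|\qquad\text{for all }t\in\R,\ U\in H_0^2(\omega).
\end{equation}
Let $\theta$ be the angle with the $x_1$-axis. Then $\theta\le\theta_0$ on $\omega$, where $\theta_0\to0$ as $L\to\infty$. The field $X=\sin\theta\,\partial_\theta$ has covariant derivative $\cos\theta$ times the identity. For real $U\in C_c^\infty(\omega)$, integration by parts gives
\begin{align*}
\int\Delta_SU\,XU&=\frac{n-3}2\int\cos\theta\,|\nabla U|^2,\qquad
\int U\,XU=-\frac{n-1}2\int\cos\theta\,U^2,\\
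\int\Delta_SU\,\cos\theta\,U&=-\int\cos\theta\,|\nabla U|^2-\frac{n-1}2\int\cos\theta\,U^2 .
\end{align*}
Consequently,
\begin{equation}\label{rel}
\int A_tU\,\Bigl(XU+\frac{n-3}{2}\cos\theta\,U\Bigr)=-\Bigl(t^2+\frac34\Bigr)\int\cos\theta\,U^2 .
\end{equation}
Suppose that $\|U\|=1$ and $\|A_tU\|<3(1+|t|)$. Then
\[
\|\nabla U\|^2\le t^2+1+\|A_tU\|\le4(1+|t|)^2 .
\]
The first Dirichlet eigenvalue of $\omega$ tends to infinity with $L$, so $|t|$ must be large when $L$ is. On the other hand, \eqref{rel} yields
\[
\Bigl(t^2+\frac34\Bigr)\cos\theta_0\le3(1+|t|)\Bigl(2(1+|t|)\sin\theta_0+\frac{|n-3|}{2}\Bigr).
\]
This is impossible for small $\theta_0$ and large $|t|$. Hence \eqref{coer} holds on $C_c^\infty(\omega)$, and by density on $H^2_0(\omega)$.

\medskip\noindent{\bf Step 2:} Homogeneous test functions.
By \eqref{coer}, for $U\in H_0^2(\omega)$,
\[
\|A_tU\|^2-4t^2\|U\|^2\ge\tfrac59\|A_tU\|^2,\qquad \|U\|+\|\Delta_SU\|\le c\,(1+t^2)\|A_tU\| .
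\]
Thus $A_t^2-4t^2:H_0^2(\omega)\to H^{-2}(\omega)$ is invertible for every real $t$, and the norm of the inverse grows at most polynomially in $t$. The inverse is real-analytic in $t$, because the operator is a polynomial in $t$. After subtracting a fixed smooth extension of the boundary data, we can therefore solve
\[
(A_t^2-4t^2)U_s=0\ \text{ in }\omega,\qquad U_s=0,\quad\partial_\nu U_s=1\ \text{ on }\partial\omega .
\]
The map $s\mapsto U_s\in H^2(\omega)$ is real-analytic and polynomially bounded, and each $U_s$ is smooth on $\overline\omega$. By \eqref{sep}, $\Psi_s=r^sU_s$ is biharmonic in $\mathcal C$. On $\partial\mathcal C\setminus\{0\}$ it satisfies $\Psi_s=0$ and $\partial_\nu\Psi_s=r^{s-1}$.

\medskip\noindent{\bf Step 3:} $\Delta v=0$ on $\partial\mathcal C\cap B_1\setminus\{0\}$.
Let $\zeta(r)$ be smooth and nonincreasing, equal to $1$ for $r\le1$ and to $0$ for $r\ge2$. Apply Green's formula to $v$ and $(\zeta(r)-\zeta(r/\rho))\Psi_s$, and let $\rho\to0$. The function $\Delta^2(\zeta(r/\rho)\Psi_s)$ is $O(\rho^{s-4})$, and the boundary integral converges monotonically. For $s>4$ we obtain
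\[
M(s):=\int_{\partial\mathcal C}\zeta\,r^{s-1}\Delta v\,dS=\int_{\mathcal C}v\,\Delta^2(\zeta\Psi_s)\,dx=:R(s).
\]
Since $\zeta$ is radial and $\Delta^2\Psi_s=0$, we have
\[
\Delta^2(\zeta\Psi_s)=r^s\bigl(\alpha(r,s)U_s+\beta(r,s)\Delta_SU_s\bigr),
\]
where $\alpha$ and $\beta$ are polynomials in $s$ whose coefficients are smooth and supported in $1\le r\le2$. Hence $R$ is real-analytic on all of $\R$ and grows at most polynomially as $s\to-\infty$.

In the variable $\log(2/r)$, the function $2^{-s}M(s)$ is the Laplace transform of a positive measure on $[0,\infty)$. By Landau's theorem \cite[Chapter II, \S5]{Wi}, if such a transform has a finite abscissa of convergence, then that real point is a singularity. Since $R$ has no real singularity, $M(s)$ is finite and equals $R(s)$ for all real $s$. If $\Delta v$ were positive at a boundary point with $0<r<1$, then $M(s)$ would grow exponentially as $s\to-\infty$. This proves the claim.

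\medskip\noindent{\bf Step 4:} Conclusion.
On the boundary, $\nabla v=0$ implies $\nabla^2v=(\Delta v)\,\nu\otimes\nu$. By Step 3, $\nabla^2v=0$ on $\partial\mathcal C\cap B_1\setminus\{0\}$. Let $z$ be a Cartesian coordinate that vanishes on the flat piece of $\partial\mathcal C$, and put
\[
H=z\,\Delta v-2\,\partial_zv .
\]
Then $\Delta H=z\Delta^2v=0$. On $\partial\mathcal C\cap B_1\setminus\{0\}$ we have $H=0$ and $\nabla H=z\nabla\Delta v$. In particular, $H$ has zero Cauchy data on the flat piece, so $H\equiv0$.

It follows that $\nabla\Delta v=0$ on the part of $\partial\mathcal C\cap B_1$ where $z\ne0$. The harmonic function $\Delta v$ has zero Cauchy data there, so $\Delta v\equiv0$. Finally, $v$ is harmonic with zero Cauchy data, and $v\equiv0$.
\end{proof}

\subsection{Proof of Lemma \ref{pos}}
Replace $K$ by a slightly larger compact neighborhood. By interior estimates, it then suffices to approximate $F$ in $L^2(K)$. Fix $L$ as in Lemma \ref{cone}.

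\medskip\noindent{\bf Step 1:} A domain with one corner.
We choose a bounded Lipschitz domain $\Omega\supset K$ with connected boundary. The boundary will be smooth except at one point $O$, near which $\Omega$ coincides with a congruent copy of $\mathcal C$ with vertex $O$.

In case (a), choose coordinates centered at a point $O\in\partial D$ in which $D$ is locally $\{x_1>g(x')\}$. Replace $g$ by $\xi Lh+(1-\xi)g$, where $\xi$ is a cutoff with very small support that equals $1$ near $0$. In case (b), translate $\mathcal C$ so that it contains $K$, cut it off by a distant hyperplane, and round the resulting edge. Using a regularized maximum of the two convex defining functions for this keeps $\Omega$ convex.

\medskip\noindent{\bf Step 2:} Nonnegative normal derivatives suffice in $\Omega$.
Given $\sigma\in C_c^\infty(\partial\Omega\setminus\{O\})$, choose $E\in C^\infty(\overline\Omega)$ that vanishes near $K\cup\{O\}$ and satisfies $E=0$, $\partial_\nu E=\sigma$ on the boundary. Define $z_\sigma\in H^2_0(\Omega)$ by
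\begin{equation}\label{proj}
\int_\Omega\Delta z_\sigma\,\Delta\varphi=\int_\Omega\Delta E\,\Delta\varphi\qquad\text{for all }\varphi\in H_0^2(\Omega).
\end{equation}
Then $u_\sigma=E-z_\sigma$ is the biharmonic function with boundary data $(0,\sigma)$. We claim that $F$ lies in the $L^2(K)$-closure of the convex cone $\{u_\sigma:\sigma\ge0\}$.

Otherwise, the Hahn--Banach theorem gives $\mu\in L^2(K)$, extended by zero, such that
\[
\int\mu\,u_\sigma\le0<\int\mu F\qquad\text{for all }\sigma\ge0 .
\]
Let $v\in H^2_0(\Omega)$ solve $\Delta^2v=\mu$. It is smooth up to $\partial\Omega\setminus\{O\}$. By \eqref{proj} and Green's formula,
\[
\int\mu\,u_\sigma=-\int_\Omega\Delta v\,\Delta z_\sigma=-\int_\Omega\Delta v\,\Delta E=-\int_{\partial\Omega}\sigma\,\Delta v\,dS .
\]
Hence $\Delta v\ge0$ on $\partial\Omega\setminus\{O\}$. After rescaling, Lemma \ref{cone} shows that $v=0$ near $O$. By analyticity, $v$ vanishes in a connected collar of $\partial\Omega$, so it has compact support in $\Omega$. Then $\int\mu F=\int v\,\Delta^2F=0$, a contradiction.

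\medskip\noindent{\bf Step 3:} Removing the corner.
Fix $\sigma\ge0$ with $u_\sigma$ close to $F$. Round the vertex, again by a regularized maximum, to obtain bodies $\Omega_l\subset\Omega$ that coincide with $\Omega$ at distance at least $1/l$ from $O$. Their boundaries are graphs near $O$, and in case (b) the bodies are convex.

For large $l$, the solution in $\Omega_l$ with data $(0,\sigma)$ is $E-z_l$, where $z_l$ is the orthogonal projection of $z_\sigma$ onto $H_0^2(\Omega_l)$ for the norm $\|\Delta\cdot\|_{L^2}$. Every function in $C_c^\infty(\Omega)$ belongs to $H_0^2(\Omega_l)$ for large $l$. Hence $z_l\to z_\sigma$.

Fix a large $l$ and add a small positive constant to $\sigma$. Finally, approximate both $\sigma$ and a defining function of $\partial\Omega_l$ by polynomials. In case (b), we use a convex defining function and first add a small positive multiple of $|x|^2$ to it. By (D), this gives $D'$ and $u$ with the required properties. In case (a), we have only changed a graph inside a small ball and then made a $C^\infty$-small perturbation, so $\partial D'$ is an $\varepsilon$-deformation of $\partial D$. \qed

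\section{Weak corrugations destroy uniqueness}
A corner cannot be introduced by a $C^\infty$-small perturbation. To prove Theorem \ref{A} we use rapid oscillations of very small amplitude instead. The normal derivative now changes sign, so the sets $C$ of Lemma \ref{stab} are in general nonempty, and double vanishing on them must be preserved exactly.

For an invariant analytic body $D$, let $V(D)$ be the space of invariant functions that are biharmonic near $\overline D$ and vanish on $\partial D$. The inductive step is the following.

\begin{lemma}\label{step}
Let $D$ be an invariant body, $\mathcal N$ a neighborhood of $\partial D$, and $K\subset D$ the closure of an invariant body. Let $P$ be an invariant biharmonic polynomial that vanishes doubly on a finite union $C\subset K$ of $G$-orbits. For every $\eta>0$ there are an invariant analytic body $D'\supset K$ with $\partial D'\in\mathcal N$ and a function $u\in V(D')$ such that
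\begin{itemize}
\item $|u-P|<\eta$ on $K$;
\item $u$ vanishes doubly on $C$;
\item $0$ is a regular value of $\partial_\nu u:\partial D'\to\R$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{A}]
We begin with two observations. First, the zero set of $\partial_\nu u$ in Lemma \ref{step} is again a finite union of orbits. For $n=2$ it is finite. For $n\ge3$ it is a compact invariant manifold of dimension $n-2$. It avoids the axis, since an invariant function on $\partial D'$ has a critical point at each point of the axis. Its components are therefore orbits.

Second, for invariant functions, double vanishing on finitely many orbits is a finite set of linear conditions $Ju=0$. These conditions can be preserved in (R). Indeed, if invariant biharmonic polynomials $p_l$ converge to $u$ near these orbits and $Ju=0$, then $Jp_l\to0$. We subtract from $p_l$ the image of $Jp_l$ under a fixed linear right inverse of $J$, defined on the image under $J$ of the invariant biharmonic polynomials.

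Shrink the $\mathcal N_j$ so that their members lie in pairwise disjoint thin neighborhoods of the $\partial D_j$. Put $P_0=0$. We construct $D_j'$, $u_j$, $Q_j\subset D_{j+1}$, $\delta_j$ and invariant biharmonic polynomials $P_j$ satisfying \eqref{ind}. We also require $P_j$ to vanish doubly on $C_1\cup\dots\cup C_j$, where $C_i=\{y\in\partial D_i':\partial_\nu u_i(y)=0\}$.

At stage $j$, let $K_{j-1}\subset D_j$ be the closure of an inner parallel body of $D_j$ that contains $\overline{D_i}$ and $Q_i$ for all $i<j$. Apply Lemma \ref{step} to $D_j$, $\mathcal N_j$, $K_{j-1}$, $P_{j-1}$ and $C_1\cup\dots\cup C_{j-1}$, with $\eta$ small. This gives $D_j'$ and $u_j$. Choose a thin compact neighborhood $Q_j$ of $\partial D_j'$ on which (R) applies, and take $\delta_j$ from Lemma \ref{stab} for $\mathcal N_j$. By the two observations, $u_j$ has a polynomial approximation $P_j$ with all the required properties.

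The limit $u=\lim P_j$ is biharmonic on $\R^n$. It vanishes doubly on every $C_i$ and satisfies $|u-u_i|\le\delta_i$ on $Q_i$. Lemma \ref{stab} gives the hypersurfaces $\Gamma_i$ and shows that $u\not\equiv0$. For a finite nest, stop at $u=P_N$.
\end{proof}

\subsection{Approximation by functions that vanish on a corrugated surface}
\begin{lemma}\label{osc}
Let $D$, $\mathcal N$ and $K$ be as in Lemma \ref{step}. Let $\mathcal F$ be a finite-dimensional normed space of invariant biharmonic polynomials, and let $\eta>0$. There are an invariant analytic body $D'\supset K$ with $\partial D'\in\mathcal N$ and a linear map $T:\mathcal F\to V(D')$ such that
\[
\|TF-F\|_{C^1(K)}\le\eta\|F\|\qquad\text{for all }F\in\mathcal F.
\]
\end{lemma}

\begin{proof}
Approximating a defining function by an invariant polynomial, we may assume that $\Gamma=\partial D$ is analytic. Choose $k\ge2$ such that $\mathcal N$ contains all graphs over $\Gamma$ of sufficiently small $C^k$ norm. Let $K'\subset D$ be an invariant compact neighborhood of $K$. By interior estimates, it suffices to approximate each element $F$ of a basis of $\mathcal F$ in $L^2(K')$, with the same $D'$ for all of them. Write $f=F|_\Gamma$ and $g=\partial_\nu F$. Below, constants $c$ do not depend on the large parameter $\lambda$.

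\medskip\noindent{\bf Step 1:} Two oscillating solutions.
The function $x_1$ is analytic and nonconstant on $\Gamma$, so its critical set has measure zero. Choose an invariant $\chi\in C^\infty(\Gamma)$ that vanishes near this set, with $\|1-\chi^2\|_{L^1(\Gamma)}$ small. By (D), $F_\chi:=S(\chi^2f,g)$ is then as close to $F$ on $K'$ as we wish. Set
\[
\psi=\chi\sin(\lambda x_1),\qquad v=S(0,-2f\psi),\qquad w=S(2f\psi^2,g).
\]
We have $2\psi^2=\chi^2-\chi^2\cos(2\lambda x_1)$, and the kernels in (D) are smooth. Repeated integration by parts on $\Gamma$ therefore gives, for every $M$,
\begin{equation}\label{small}
\sup_{K'}\bigl(|v|+|w-F_\chi|\bigr)=O(\lambda^{-M}).
\end{equation}
By the Schauder estimates, $v$ and $w$ have extensions to $\R^n$ with
\begin{equation}\label{big}
\|v\|_{C^6}+\|w\|_{C^6}\le c\lambda^p
\end{equation}
for a fixed $p\ge0$. Put $a=\lambda^{p+k+5}$ and $U=av+w$.

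\medskip\noindent{\bf Step 2:} The corrugated surface.
Choose an invariant polynomial $\phi$ with $\|\phi-\psi\|_{C^k(\Gamma)}\le1/a$. In the normal coordinates $(y,d)$, let $D_\lambda$ be the body bounded by the graph $d=\phi(y)/a$. It is invariant and analytic, and it does not depend on $F$. Since $\|\phi/a\|_{C^k}\le c\lambda^k/a\to0$, we have $\partial D_\lambda\in\mathcal N$ and $K'\subset D_\lambda$ for large $\lambda$.

By Taylor's formula and \eqref{big},
\[
v=-2f\psi\,d+R_1d^2,\qquad w=2f\psi^2+R_2d,\qquad \|R_1\|_{C^2}+\|R_2\|_{C^2}\le c\lambda^p .
\]
The two leading terms nearly cancel on $\partial D_\lambda$. More precisely, the trace of $U$ is
\[
e(y):=U\bigl(y,\phi(y)/a\bigr)=2f\psi(\psi-\phi)+a^{-1}\bigl(R_1\phi^2+R_2\phi\bigr),
\]
where $R_1$ and $R_2$ are evaluated on the graph. Hence
\begin{equation}\label{trace}
\|e\|_{C^2(\Gamma)}\le c\lambda^{p+4}/a\longrightarrow0 .
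\end{equation}
Moreover, $\Delta^2U$ vanishes in $D$ and has $C^2$ norm at most $ca\lambda^p$. Every point of $D_\lambda$ lies within distance $c/a$ of $D$. Therefore
\begin{equation}\label{res}
\sup_{D_\lambda}|\Delta^2U|\le c\lambda^p/a\longrightarrow0 .
\end{equation}

\medskip\noindent{\bf Step 3:} Correction.
Let $E(y,d)=e(y)\vartheta(d)$, where $\vartheta$ is a fixed cutoff with small support that equals $1$ near $0$. Let $z\in H_0^2(D_\lambda)$ solve $\Delta^2z=\Delta^2(U-E)$. The bodies $D_\lambda$ lie in a fixed ball, so \eqref{trace} and \eqref{res} give
\[
\|z\|_{H^2(D_\lambda)}\le c\bigl(\|\Delta^2U\|_{L^2(D_\lambda)}+\|\Delta E\|_{L^2(D_\lambda)}\bigr)\longrightarrow0 .
\]
The function $U-E-z$ is biharmonic in $D_\lambda$ and has boundary data $(0,\sigma)$ with $\sigma\in C^1(\partial D_\lambda)$. By \eqref{small}, it tends to $F_\chi$ in $L^2(K')$.

Fix a large $\lambda$ and put $D'=D_\lambda$. Approximate $\sigma$ by a polynomial in $C^1(\partial D')$, solve the Dirichlet problem with the new data, and average over $G$. By (D), the result lies in $V(D')$ and is close to $F$ in $L^2(K')$. We take it as $TF$.
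\end{proof}

\subsection{Proof of Lemma \ref{step}}
\noindent{\bf Step 1:} Double vanishing.
Let $Ju$ be the list of values of $u$ and $\nabla u$ at one point of each orbit in $C$. Let $Y$ be the image under $J$ of the invariant biharmonic polynomials. This space is finite-dimensional, hence closed. By (R), it contains $Ju$ for every invariant $u$ that is biharmonic near $K$.

Choose a space $\mathcal F_0$ of invariant biharmonic polynomials that $J$ maps isomorphically onto $Y$. Apply Lemma \ref{osc} to $\mathcal F=\R P+\mathcal F_0$, with a small error $\eta'$. Then $JT:\mathcal F_0\to Y$ is an isomorphism, and its inverse stays bounded as $\eta'\to0$. Since $JP=0$, we have $JTP=O(\eta')$. Hence there is $F_0\in\mathcal F_0$ of size $O(\eta')$ such that
\[
u^*=T(P+F_0)\in V_0:=V(D')\cap\ker J .
\]
For small $\eta'$ we have $|u^*-P|<\eta$ on $K$. We now keep $D'$ and $T$ fixed.

\medskip\noindent{\bf Step 2:} Transversality.
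For each $y\in\partial D'$ there is $w\in V_0$ with $\partial_\nu w(y)\ne0$. To see this, note that the orbit of $y$ has measure zero in $\partial D'$. There are therefore invariant polynomials $\sigma_l$ with $\sigma_l(y)=1$ and $\sigma_l\to0$ in $L^1(\partial D')$. By (D), applied in $D'$, we have $JS(0,\sigma_l)\to0$. Subtracting elements of $T\mathcal F_0$ that tend to zero, we obtain functions in $V_0$ whose normal derivatives at $y$ tend to $1$.

By compactness, there are $w_1,\dots,w_q\in V_0$ whose normal derivatives have no common zero. The map
\[
\partial D'\times\R^q\ni(y,b)\longmapsto\partial_\nu\Bigl(u^*+\sum_{i=1}^qb_iw_i\Bigr)(y)
\]
is then a submersion. By the parametric form of Sard's theorem, for almost every $b$ the number $0$ is a regular value of the corresponding function of $y$. For a sufficiently small such $b$, the function $u=u^*+\sum b_iw_i$ has all the required properties. \qed

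\section{Concluding remarks}
The two theorems cannot be merged: a nearly spherical regular component cannot surround another nodal surface that stays at a fixed distance inside it. Indeed, in the unit ball $S(0,\sigma)$ is $\frac12(|x|^2-1)$ times the Poisson integral of $\sigma$, so $\mathcal P_1<0$. By continuous dependence of the Green function on the domain, this inequality persists for $x$ in a fixed compact subset of the ball when the boundary is slightly perturbed. A normal derivative of one sign then excludes zeros in that subset. This explains why Theorem \ref{A} allows crossings and why Theorem \ref{B} uses surfaces with large curvature somewhere.

Our results produce non-uniqueness sets near a given configuration. They do not assert that the configuration itself is one, and by \cite{HK,Re} it need not be. For $n\ge3$, rotational symmetry enters Theorem \ref{A} only to reduce double vanishing to finitely many conditions. We do not know whether it can be removed. The proofs also give no bound for the degree of the polynomials in terms of the number of surfaces and their distance from spheres.

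\end{document}
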